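\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
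\newcommand{\cS}{\mathcal{S}}
\newcommand{\frT}{\mathfrak{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
We prove that every family of windows in $L^2(\rd)$ that contains functions of arbitrarily short duration and functions of arbitrarily small bandwidth generates a Riesz basis by time-frequency shifts. No regularity is assumed, and the Riesz bounds are absolute constants, independent of the windows and of the dimension. In particular, the orbit of an arbitrary nonzero function under time-frequency shifts and dyadic dilations contains a Riesz basis. The dilations may be replaced by the powers of any hyperbolic metaplectic operator. We deduce stable and non-redundant sampling theorems, valid for every window, for the family of $\tau$-Wigner distributions and for Schr\"odinger equations with hyperbolic quadratic Hamiltonians. For bounded Hamiltonian flows and Schwartz windows such sampling is impossible.
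\end{abstract}

\title[Riesz bases in the metaplectic orbit of an arbitrary window]{Riesz bases in the metaplectic orbit of an arbitrary window, with applications to time-frequency analysis and evolution operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}
The purpose of this work is to show that the obstruction to bases of time-frequency shifts, known as the Balian--Low phenomenon, disappears for every window once the window may be deformed by metaplectic operators. The first two subsections describe the problem and what is known about it. Subsection \ref{subsec:present} contains our results.

\subsection{The metaplectic semigroup and the orbit of a window}
For $z=(x,\xi)\in\rdd$ let $\pi(z)g(t)=e^{2\pi i\xi\cdot t}g(t-x)$, and let $V_gf(z)=\la f,\pi(z)g\ra$ be the short-time Fourier transform. Each operator $\widehat U$ in the metaplectic group $\Mp(d,\bR)$ is unitary and has a projection $U\in\Sp(d,\bR)$ such that
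\begin{equation}\label{intertwining}
\widehat U\pi(z)\widehat U^{-1}=c\,\pi(Uz),\qquad |c|=1,
\end{equation}
see \cite{Folland}. Basic examples are the rescalings
\[
\frT_Eg(x)=|\det E|^{1/2}g(Ex),\qquad E\in\GL(d,\bR).
\]
Adding the multiplications by decaying Gaussians produces the metaplectic semigroup $\Mp_+(d,\bC)$ of Howe and H\"ormander \cite{Howe,Hormander}.

Giacchi, Rodino and Tramontana \cite{GRT} have recently developed $\Mp_+(d,\bC)$ as a tool for building time-frequency representations and for following quadratic evolutions in phase space. In both settings one is led to test a signal against deformed and shifted windows $\pi(z)\widehat Sg$. Our starting point is the corresponding question of discretization.

\begin{quote}
\emph{Given $g$, can one select from the functions $\pi(z)\widehat Sg$ a system in which every signal has a unique and stable expansion, that is, a Riesz basis?}
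\end{quote}

\subsection{Bases of time-frequency shifts: former contributions}
For $\widehat S=\mathrm{id}$ and a Gaussian window, the question goes back to Gabor \cite{Gabor}, and the answer is negative \cite{Seip,GM}. It is negative for every window in Feichtinger's algebra and every set of shifts, by the non-uniform Balian--Low theorems of \cite{AFK,GOR}; see \cite{EvV} for nilpotent groups. Bourgain \cite{Bourgain} constructed an orthonormal basis of $L^2(\bR)$ with uniformly bounded time and frequency variances. Its elements, however, are manufactured for the purpose and do not come from a given window. Gr\"ochenig and Malinnikova proved that his localization cannot be improved.

\begin{theorem}[{\cite{GM}}]\label{thmGM}
If $(f_j)$ is a Riesz basis of $L^2(\rd)$ and $s>d$, then
\[
\sup_j\Big(\inf_{a\in\rd}\int|x-a|^{2s}|f_j(x)|^2dx+\inf_{b\in\rd}\int|\xi-b|^{2s}|\widehat{f_j}(\xi)|^2d\xi\Big)=\infty .
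\]
\end{theorem}

For an arbitrary prescribed window, the positive results known to us rest on the solution of the Kadison--Singer problem \cite{MSS}, and they stop short of a basis. Every nonzero $g$ generates a frame \cite{FS}, and it generates Riesz sequences of density arbitrarily close to the critical one \cite{BvV}. Systems that involve dilations as well as shifts are called wave packet systems \cite{CF,CKS}. Bases of this kind, such as wavelet bases, are obtained by designing the window or by perturbing it \cite{CM}. Passing from frames to Riesz bases is a serious matter in general. For instance, balls and triangles carry frames of exponentials but no Riesz basis of exponentials \cite{OC}; see also \cite{KNO}.

\subsection{Present contributions}\label{subsec:present}
We answer the question for every $g$. The result uses no group structure in the family of windows.

\begin{definition}\label{defResolve}
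A set $\cG$ of unit vectors of $L^2(\rd)$ \emph{resolves time} if, for every $\rho>0$, there are $g\in\cG$ and a ball $B$ of radius $\rho$ with $\norm{g}_{L^2(\rd\setminus B)}\leq\rho$. It \emph{resolves frequency} if $\{\widehat g:g\in\cG\}$ resolves time.
\end{definition}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $d\geq1$, and let $\cG\subset L^2(\rd)$ resolve both time and frequency. Then there are $g_j\in\cG$ and $z_j\in\rdd$ such that $(\pi(z_j)g_j)_{j\geq1}$ is complete in $L^2(\rd)$ and
\[
C^{-1}\sum_j|c_j|^2\leq\Big\|\sum_jc_j\pi(z_j)g_j\Big\|^2\leq C\sum_j|c_j|^2,\qquad c\in\ell^2 .
\]
\end{theorem}

\subsubsection{Metaplectic orbits}
A symplectic matrix is \emph{hyperbolic} if it has no eigenvalue of modulus one.

\begin{theorem}\label{thmOrbits}
Let $g$ be any unit vector of $L^2(\rd)$. Each of the following sets of windows generates, by time-frequency shifts, a Riesz basis with the bounds of Theorem \ref{main}.
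\begin{enumerate}[(i)]
\item $\{\frT_Eg:E\in\mathcal E\}$, where $\mathcal E\subset\GL(d,\bR)$ satisfies $\inf_{\mathcal E}\norm{E}=\inf_{\mathcal E}\norm{E^{-1}}=0$. For example, $\mathcal E=\{2^kI:k\in\bZ\}$.
\item $\{\widehat U^kg:k\in\bZ\}$, where $\widehat U\in\Mp(d,\bR)$ has hyperbolic projection.
\item The normalizations of $e^{-\pi t|x|^2}g$ and $e^{-\pi t|D|^2}g$, $t>0$, provided that $0\in\supp g\cap\supp\widehat g$.
\end{enumerate}
\end{theorem}

The operators in (iii) are the Gaussian contractions of $\Mp_+(d,\bC)$. Together with Theorem \ref{thmGM}, item (i) gives a dichotomy. Let $g\in\cS(\rd)$ be nonzero, and let $\Lambda\subset(0,\infty)$ be invariant under inversion. Then the functions $\pi(z)\frT_{\lambda I}g$, $\lambda\in\Lambda$, contain a Riesz basis if and only if $\Lambda$ is unbounded.

The constant produced by our proof is very large. It cannot be taken close to $1$: Proposition \ref{propGauss} shows that $C^2\geq5/4$.

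\subsubsection{Evolution equations}
Let $\cQ$ be a real symmetric $2d\times2d$ matrix, and let $J$ be the standard symplectic matrix. Consider
\begin{equation}\label{Schr}
\frac{i}{2\pi}\partial_tu=\mathrm{Op}^{\mathrm w}(a)u,\qquad u(0)=u_0,\qquad a(z)=\tfrac12\cQ z\cdot z .
\end{equation}

\begin{theorem}\label{thmEvo}
\begin{enumerate}[(i)]
\item Suppose that $J\cQ$ has no eigenvalue on the imaginary axis. For every nonzero $g\in L^2(\rd)$ there are $t_j\in\bZ$ and $z_j\in\rdd$ such that
\begin{equation}\label{sampling}
u_0\longmapsto\big(V_g(u(t_j))(z_j)\big)_{j\geq1}
\end{equation}
is an isomorphism of $L^2(\rd)$ onto $\ell^2$.
\item Suppose that the flow $e^{tJ\cQ}$ is bounded and that $g\in\cS(\rd)$. Then \eqref{sampling} is not an isomorphism for any choice of $t_j\in\bR$ and $z_j\in\rdd$.
\end{enumerate}
\end{theorem}

For $d=1$ this settles every non-degenerate $\cQ$. The inverted oscillator admits non-redundant sampling, and the harmonic oscillator does not.

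\subsubsection{The method}
Sparse families of very short windows can imitate the subspace $L^2(\Theta)$ of functions supported in a given open set $\Theta$. They do so on any finite-dimensional space, with Riesz bounds that do not depend on that space. The same holds in frequency. We choose for $\Theta$ a fine comb. Modulo the comb and some frequency bands, a function is then congruent to a distant shift of its product with a prescribed phase factor. Nine phase factors, alternately in time and in frequency, turn any finite-dimensional space into the span of a few shifted windows. We can therefore add to a given finite system a block that captures a prescribed complement and hardly interacts with the rest.

Several ingredients have precedents. Building a basis from finite blocks that spread far out is the scheme of Bourgain \cite{Bourgain}, and it also underlies recent constructions of conditional bases \cite{FLT}. The two-step selection in Lemma \ref{lemmaRow} follows the selector technique of \cite{BL,Bownik}. Proposition \ref{propNine} is akin to the constant-depth synthesis of unitaries by Nehoran, Slote and Yuen \cite{NSY}. They also encode a vector in the first Gaussian chaos, but they use auxiliary registers and quadratic phases.

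\subsection*{Outline}
Section \ref{secPre} fixes the notation. Section \ref{secNine} treats products of multipliers, and Section \ref{secSparse} treats sparse families of shifted windows. Theorem \ref{main} is proved in Section \ref{secBasis}. Applications to time-frequency analysis and to evolution equations are given in Sections \ref{secTF} and \ref{secEvo}.

\section{Preliminaries and notation}\label{secPre}
We write $\norm{\cdot}$ for Hilbert space and operator norms, $P_Z$ for the orthogonal projection onto $Z$, and $X\ominus Y$ for the orthogonal complement of $Y$ in $X$. The first coordinate vector of $\rd$ is $\be$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}dx$. For a bounded function $u$, the operator $u(x)$ is multiplication by $u$, and $u(D)$ is the Fourier multiplier with symbol $u$. The indicator of a set $\Theta$ is $\chi_\Theta$.

\subsection{Riesz bounds and atoms}
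The \emph{synthesis operator} of a family $(f_j)$ is $Tc=\sum c_jf_j$. The family has \emph{Riesz bounds} $A,B$ if $A\norm{c}^2\leq\norm{Tc}^2\leq B\norm{c}^2$. A complete family with $A>0$ is a Riesz basis. Equivalently, $T^*$ is an isomorphism onto $\ell^2$. In that case $A\norm f^2\leq\norm{T^*f}^2\leq B\norm f^2$.

Until the end of Section \ref{secBasis}, $\cG$ is a fixed set as in Theorem \ref{main}. An \emph{atom} is a function $c\,\pi(z)g$ with $g\in\cG$ and $|c|=1$. Time-frequency shifts map atoms to atoms. The Fourier transform maps the atoms of $\cG$ onto those of $\{\widehat g:g\in\cG\}$. We will use Moyal's identity
\begin{equation}\label{Moyal}
\int_{\rdd}|\la f,\pi(z)g\ra|^2dz=\norm f^2\norm g^2 .
\end{equation}

\subsection{The Marcus--Spielman--Srivastava theorem}
The next statement is \cite[Theorem 1.4]{MSS} after rescaling. See \cite[Theorem 1.1]{Bownik} for the version with an inequality in the hypothesis.

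\begin{theorem}\label{thmMSS}
Let $v_1,\ldots,v_m$ be independent random vectors in a Hilbert space, each taking finitely many values. Suppose that $\norm{v_i}\leq b$ and $\sum_i\mathbb E|\la f,v_i\ra|^2\leq a^2\norm f^2$ for all $f$. Then, for some outcome, the synthesis operator of $(v_i)$ has norm at most $a+b$.
\end{theorem}

\subsection{Rapid oscillations}
Let $\varphi$ be a real measurable function, let $\theta_L(x)=Lx_1+\varphi(x)$, and let $w\in L^2(\rd)$. The Fourier transform of $e^{2\pi ik\theta_L}w$ is the translate by $kL\be$ of a function that does not depend on $L$. In particular, $e^{2\pi ik\theta_L}w\to0$ weakly as $L\to\infty$ if $k\neq0$. Moreover,
\begin{equation}\label{Fejer}
\lim_{L\to\infty}\norm{p(\theta_L)w}^2=\norm w^2\int_0^1|p(t)|^2dt
\end{equation}
for every $1$-periodic Riemann integrable $p$. To see this, squeeze $|p|^2$ between trigonometric polynomials and use the Riemann--Lebesgue lemma.

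Pointwise convergence of linear maps or sesquilinear forms is uniform on the unit ball of a finite-dimensional space. We use this without comment.

\section{Products of nine multipliers}\label{secNine}

\begin{proposition}\label{propNine}
Every unitary operator $U$ on $L^2(\rd)$ lies in the strong closure of the set of products
\[
u_9(D)u_8(x)u_7(D)\cdots u_2(x)u_1(D),
\]
where $u_j=e^{2\pi i\varphi_j}$ and the $\varphi_j$ are real and continuous.
\end{proposition}

\begin{proof}
Multiplication of contractions is jointly strongly continuous, and a measurable phase is an a.e.\ limit of continuous ones. We may therefore allow measurable phases.

{\bf Step 1. Exchanges.} Let $Q_1,\ldots,Q_m$ be distinct cubes of a grid, and suppose that the translations $Q_j\mapsto Q_j+t_j$ permute them. Let $Q_0$ be the complement of their union, and let $t_0=0$. The unitary operator
\[
Pf=\sum_{j=0}^m(\chi_{Q_j}f)(\cdot-t_j)
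\]
will be called an \emph{exchange}. For $K>0$ put
\[
u=\sum_{j=0}^me^{2\pi ijKx_1}\chi_{Q_j},\qquad u''=\sum_{j=0}^me^{-2\pi ijK(x-t_j)\cdot\be}\chi_{Q_j+t_j}.
\]
Let $u'(\xi)=e^{-2\pi it_j\cdot\xi}$ if $|\xi_1-jK|<K/2$ for some $0\leq j\leq m$, and $u'(\xi)=1$ otherwise. As $K\to\infty$, the spectrum of $e^{2\pi ijKx_1}\chi_{Q_j}f$ concentrates in the $j$-th of these bands. Hence $u''(x)u'(D)u(x)\to P$ strongly.

In the same way, a \emph{frequency exchange}, which is an exchange acting on $\widehat f$, is a strong limit of products $u''(D)u'(x)u(D)$. It thus suffices to approximate $U$ by operators $P_1^{-1}P_2P_1$, where $P_1$ is a frequency exchange and $P_2$ is a strong limit of exchanges.

{\bf Step 2. A reduction.} Let $X$ be finite-dimensional. Take $f_1,\ldots,f_N$ whose Fourier transforms are the normalized indicators of distinct dyadic cubes of equal size, so that $X_0=\spn\{f_j\}$ almost contains $X+UX$. Both $P_{X_0}$ and $P_{X_0}U$ are almost isometric on $X$. There is therefore a unitary operator $V$ on $X_0$ such that $VP_{X_0}$ is close to $U$ on $X$. It remains to approximate $V$ on $X_0$. Write $Vf_j=\sum_iV_{ij}f_i$.

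{\bf Step 3. Gaussian laws.} For $n$ a power of $2^d$ and $\Lambda\geq2$ an integer, define
\[
\zeta_j(t)=n^{-1/2}\sum_{k=1}^ne^{2\pi i\Lambda^{(j-1)n+k}t},\qquad \zeta_j'=\sum_iV_{ij}\zeta_i,\qquad 1\leq j\leq N.
\]
We regard $\zeta=(\zeta_j)$ and $\zeta'=(\zeta'_j)$ as random vectors on $[0,1)$. As $\Lambda\to\infty$, the joint law of the $Nn$ exponentials tends to Haar measure on the torus, as one sees from its Fourier coefficients. If we then let $n\to\infty$, the central limit theorem shows that the law of $\zeta$ tends to the standard complex Gaussian law on $\bC^N$. That law is unitarily invariant, so the law of $\zeta'$ has the same limit. Since $\int_0^1|\zeta|^2=\int_0^1|\zeta'|^2=N$, both convergences hold in the quadratic Wasserstein distance \cite[Theorem 7.12]{Villani}.

Given $\omega>0$, fix $n$ and $\Lambda$ so that the two laws are at distance less than $\omega$. Approximate $\zeta$ and $\zeta'$ uniformly by step functions on $q$ equal intervals. By Birkhoff's theorem, an optimal coupling of the step functions is given by a permutation. For large $q$ we thus obtain a bijection $\sigma$ of $[0,1)$, which permutes these intervals by translations, with
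\[
\int_0^1|\zeta\circ\sigma-\zeta'|^2dt<\omega^2 .
\]
Extend it to $\bR$ by $\sigma(t+1)=\sigma(t)+1$.

{\bf Step 4. Conclusion.} Divide each of the $N$ cubes into $n$ subcubes of side $\kappa$, and let $\widehat s=\kappa^{-d/2}\chi_{[0,\kappa)^d}$. Let $K$ be a large integer multiple of $\kappa$. Choose a frequency exchange $P_1$ that moves the $k$-th subcube of the $j$-th cube to $K\Lambda^{(j-1)n+k}\be+[0,\kappa)^d$. Then
\[
P_1f_j(x)=s(x)\zeta_j(Kx_1),\qquad P_1Vf_j(x)=s(x)\zeta_j'(Kx_1).
\]
The unitary operator $P_2f(x)=f(\sigma(Kx_1)/K,x_2,\ldots,x_d)$ is a strong limit of exchanges. It moves points by at most $1/K$, so $P_2s\to s$ as $K\to\infty$. Since $\zeta$ is bounded, \eqref{Fejer} gives
\[
\lim_{K\to\infty}\sum_j\norm{P_2P_1f_j-P_1Vf_j}^2=\int_0^1|\zeta\circ\sigma-\zeta'|^2dt<\omega^2 .
\]
This concludes the proof.
\end{proof}

\section{Sparse families of atoms}\label{secSparse}

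\subsection{Rows}
We first construct almost orthonormal families that see a small fixed fraction of the energy lying in a given set.

\begin{lemma}\label{lemmaRow}
For $0<\tau\leq1/4$ there is $h_0(\tau)>0$, depending only on $\tau$, with the following property. Let $0<h\leq h_0(\tau)$, let $\Theta\subset\rd$ be bounded and open, and let $\chi$ be either $\chi_\Theta(x)$ or $\chi_\Theta(D)$. For every finite-dimensional $Z\subset L^2(\rd)$ and every $\omega>0$, there is a finite family of atoms whose synthesis operator $T$ satisfies
\begin{gather}
(1-\tau)\norm c\leq\norm{Tc}\leq(1+\tau)\norm c,\qquad \norm{(I-\chi)T}\leq\tau,\label{row1}\\
\big|\,\norm{T^*f}-\sqrt h\,\norm{\chi f}\,\big|\leq\omega\norm f,\qquad f\in Z.\label{row2}
\end{gather}
\end{lemma}

We call such a family a \emph{row}.

\begin{proof}
By taking Fourier transforms, we may assume $\chi=\chi_\Theta(x)$. Put
\[
r=\lceil8/\tau^2\rceil,\qquad M=I+\tfrac2\tau(I-\chi),
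\]
and define $h_0$ by $(2rh_0)^{1/2}(1+2/\tau)=\tau/2$. Let $0<\omega_1<1$ be small, and choose a compact $K\subset\Theta$ with $\norm{\chi_{\Theta\setminus K}f}^2\leq\omega_1\norm f^2/3$ on $Z$.

Take an atom $g$ with $\norm{g}_{L^2(|x|>\rho)}\leq\rho$, and put $\Phi(z)=P_Z\pi(z)g$. As $\rho\to0$, we have $\sup_z\norm{\Phi(z)}\to0$, because the unit ball of $Z$ has uniformly small mass on small balls. Moreover, for $f\in Z$,
\[
\int_{K\times\rd}|\la f,\Phi(z)\ra|^2dz=\int(\chi_K*|g|^2)|f|^2\longrightarrow\norm{\chi_Kf}^2 .
\]
Hence, for every small $\rho$, there is a compact set $B\subset K\times\rd$ such that
\begin{equation}\label{contframe}
\Big|\int_B|\la f,\Phi(z)\ra|^2dz-\norm{\chi f}^2\Big|\leq\omega_1\norm f^2,\qquad f\in Z.
\end{equation}
For small $\rho$ we also have $\norm{M\pi(z)g}\leq1+\tau/2$ on $B$.

{\bf Step 1. Cells.} Partition the unit sphere of $Z$ into finitely many Borel sets of diameter at most $\omega_1$. Say that two nonzero vectors of $Z$ have the same \emph{type} if their directions lie in the same piece and their norms lie in the same interval $((1+\omega_1)^p,(1+\omega_1)^{p+1}]$, $p\in\bZ$. If $v$ and $w$ have the same type, then $\norm{v-w}\leq2\omega_1\norm w$, and so
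\[
\big||\la f,v\ra|^2-|\la f,w\ra|^2\big|\leq6\omega_1\norm w^2\norm f^2 .
\]
For each type, cut the set of those $z\in B$ for which $\Phi(z)$ has that type into \emph{cells} of measure $1/h$ and a remainder of measure less than $1/h$. There are finitely many cells in all. Summing a geometric series in $p$, we obtain
\[
h\int_{\text{remainders}}\norm{\Phi}^2\leq C(\omega_1,Z)\sup\norm\Phi^2\leq\omega_1
\]
if $\rho$ is small enough. Also $\int\norm\Phi^2=\dim Z$ by \eqref{Moyal}. Consequently, for \emph{any} choice of one point $z_\ell$ in each cell,
\[
\Big|\sum_\ell|\la f,\pi(z_\ell)g\ra|^2-h\int_B|\la f,\Phi\ra|^2\Big|\leq(6h\dim Z+1)\,\omega_1\norm f^2,\qquad f\in Z.
\]
Together with \eqref{contframe}, this gives \eqref{row2} once $\omega_1$ is small. It remains to choose the points so that \eqref{row1} holds.

{\bf Step 2. The upper bounds.} Split each cell into $r$ parts of measure $1/(rh)$. In each part choose a random point $z$, uniformly and independently. By \eqref{Moyal},
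\[
\sum\mathbb E|\la f,M\pi(z)g\ra|^2\leq rh\norm M^2\norm f^2,\qquad f\in L^2(\rd).
\]
The map $z\mapsto\pi(z)g$ is uniformly continuous on $B$. We may thus replace the uniform distributions by finitely supported ones on the same parts, at the cost of doubling this bound. Theorem \ref{thmMSS} now provides $r$ points in each cell such that the synthesis operator $T_0$ of the corresponding atoms satisfies $\norm{MT_0}\leq1+\tau$. It follows that $\norm{T_0}\leq1+\tau$ and $\norm{(I-\chi)T_0}\leq\tau$. These bounds pass to subfamilies.

{\bf Step 3. The lower bound.} The matrix $2I-T_0^*T_0$ has unit diagonal and lies between $0$ and $2I$. It is therefore the Gram matrix of unit vectors $w_i$ with $\sum|\la f,w_i\ra|^2\leq2\norm f^2$. In each cell pick one of the $r$ indices at random. Apply Theorem \ref{thmMSS} to the selected $w_i$, with $b=1$ and $a=(2/r)^{1/2}\leq\tau/2$. For some outcome, the synthesis operator $T$ of the selected atoms satisfies $2I-T^*T\leq(1+\tau/2)^2I$. Hence $T^*T\geq(1-\tau)^2I$, and we are done.
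\end{proof}

\subsection{Imitating two subspaces}
By superposing rows we can almost capture the functions supported in a set, and almost avoid those that are small on it. The power of $\beta$ in item (ii) below will be important.

\begin{proposition}\label{propTwoSets}
Let $\beta\geq2$, and let $\Gamma$ be a finite family of atoms with Riesz bounds $1/2,2$. Let $\Theta,\Theta'\subset\rd$ be bounded and open, let $Z$ be finite-dimensional, and let $\eta>0$. Then $\Gamma$ extends to a finite family of atoms with Riesz bounds $(2\beta^{27})^{-1},2\beta^{27}$, whose span $G$ has the following properties.
\begin{enumerate}[(i)]
\item If $v\in Z$, and $\chi_\Theta(x)v=v$ or $\chi_{\Theta'}(D)v=v$, then $\dist(v,G)\leq2\beta^{-1}\norm v$.
\item If $F\in Z$ is orthogonal to $\Gamma$, then
\[
\norm{P_GF}\leq5\beta^{5/2}\big(\norm{\chi_\Theta(x)F}+\norm{\chi_{\Theta'}(D)F}\big)+\eta\norm F .
\]
\end{enumerate}
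\end{proposition}

\begin{proof}
Let $\tau=\min(1/200,1/\beta)$. Choose $h\leq\min(h_0(\tau),1/200)$ and an integer $m$ with $mh=2.2\log\beta$. Put $\chi_i=\chi_\Theta(x)$ for $1\leq i\leq m$, and $\chi_i=\chi_{\Theta'}(D)$ for $m<i\leq2m$. Start from $Z_1'=Z+\spn\Gamma$. For $i=1,\ldots,2m$, let $T_i$ be the synthesis operator of a row given by Lemma \ref{lemmaRow} for $\chi_i$ and the space
\[
Z_i=Z_i'+\chi_iZ_i',
\]
and then put $Z'_{i+1}=Z_i+\ran T_i$. We use the same parameter $\omega\leq\tau\sqrt h$ in all rows, and we take it as small as needed below. By \eqref{row2},
\begin{equation}\label{weak}
\norm{P_{Z_i}T_i}\leq1.01\sqrt h .
\end{equation}
Our family consists of $\Gamma$ and the $2m$ rows.

{\bf The Riesz bounds.} For $v\in Z_i$, \eqref{weak} gives $2|\la v,T_ic\ra|\leq5h\norm v^2+\norm c^2/4$. Hence
\[
(1-5h)\norm v^2+\tfrac12\norm c^2\leq\norm{v+T_ic}^2\leq(1+5h)\norm v^2+2\norm c^2 .
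\]
All earlier atoms lie in $Z_i$. By induction, the whole family has Riesz bounds $\frac12(1-5h)^{2m}$ and $2(1+5h)^{2m}$. These imply the stated bounds, because $e^{12mh}\leq\beta^{27}$.

{\bf Proof of (i).} Let $\chi=\chi_\Theta(x)$, $\chi v=v$ and $\norm v=1$. The other case is treated in the same way, with the last $m$ rows. Define
\[
r_0=v,\qquad r_i=r_{i-1}-T_iT_i^*r_{i-1},\qquad s_i=(I-\chi)r_i .
\]
Then $r_{i-1},s_{i-1}\in Z_i$ and $v-r_m\in G$. Since $\norm{T_i}\leq1+\tau$,
\begin{equation}\label{residual}
\norm{r_i}^2\leq\norm{r_{i-1}}^2-0.98\norm{T_i^*r_{i-1}}^2 .
\end{equation}
In particular $\norm{r_i}\leq1$ and $\sum_i\norm{T_i^*r_{i-1}}^2\leq1/0.98$. By \eqref{row2} we have $\norm{T_i^*s_{i-1}}\leq\omega$. So \eqref{row1} gives
\[
\norm{s_i}^2\leq\norm{s_{i-1}}^2+4\omega+\tau^2\norm{T_i^*r_{i-1}}^2 .
\]
As $s_0=0$, it follows that $\norm{s_i}^2\leq2\tau^2$ for all $i\leq m$, if $\omega$ is small. Using \eqref{row2} again,
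\[
\norm{T_i^*r_{i-1}}^2\geq h\norm{\chi r_{i-1}}^2-2\omega\geq h\big(\norm{r_{i-1}}^2-3\tau^2\big).
\]
Inserting this in \eqref{residual}, we obtain
\[
\norm{r_m}^2\leq(1-0.98h)^m+3\tau^2\leq4\beta^{-2}.
\]

{\bf Proof of (ii).} Starting from $F_0=F$, we construct $F_i\in Z'_{i+1}$ orthogonal to $\Gamma$ and to the first $i$ rows. Let $\widetilde T_i=(I-P_{Z_i})T_i$. By \eqref{row1} and \eqref{weak}, $\widetilde T_i^*\widetilde T_i\geq0.98I$. Set
\[
y_i=\widetilde T_i(\widetilde T_i^*\widetilde T_i)^{-1}T_i^*F_{i-1},\qquad F_i=F_{i-1}-y_i .
\]
Then $y_i\perp Z_i$ and $T_i^*y_i=T_i^*F_{i-1}$, so $F_i$ has the required orthogonality. Also $\norm{y_i}^2\leq\norm{T_i^*F_{i-1}}^2/0.98$. Put
\[
\Delta_i=\norm{F_i-F},\qquad a=\norm{\chi_\Theta(x)F}+\norm{\chi_{\Theta'}(D)F}+\omega h^{-1/2}\norm F .
\]
By \eqref{row2}, $\norm{T_i^*F_{i-1}}\leq1.01\sqrt h\,(a+\Delta_{i-1})$. Since $F_{i-1}-F\in Z_i$,
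\[
\Delta_i^2=\Delta_{i-1}^2+\norm{y_i}^2\leq\Delta_{i-1}^2+1.05h(a+\Delta_{i-1})^2\leq\Delta_{i-1}^2+1.11h(\Delta_{i-1}^2+20a^2).
\]
Thus $\Delta_{2m}^2\leq20a^2e^{2.22mh}\leq20\beta^5a^2$. Finally $F_{2m}\perp G$, so $\norm{P_GF}\leq\Delta_{2m}$. This proves (ii) if $\omega$ is small enough.
\end{proof}

\section{Construction of the basis}\label{secBasis}

\subsection{Combs}
Fix an integer $n\geq1$, a number $0<\delta\leq1/(2\pi n)$, a bounded open set $\Omega\subset\rd$ and a real continuous function $\varphi$. Write $\chi=\chi_\Omega(x)$ and $\theta(x)=Lx_1+\varphi(x)$. The $1$-periodic function equal to $(2\delta)^{-1}$ on $(-\delta,\delta)$, and to $0$ on the rest of the period, has Fourier coefficients
\[
b_0=1,\qquad b_k=\frac{\sin2\pi k\delta}{2\pi k\delta}\quad(k\neq0).
\]
Note that $5/6\leq b_k\leq1$ for $1\leq k\leq n$. Define the operators
\[
\cA=-\sum_{k=1}^nb_ke^{2\pi ik\theta}\chi,\qquad \cB=-\sum_{k=1}^n\frac1{nb_k}e^{2\pi ik\theta}\chi,
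\]
and the bounded open sets
\begin{align*}
\Theta&=\{x\in\Omega:\dist(\theta(x),\bZ)<\delta\},\\
\Omega^*&=\{\xi:|\xi|<L^2,\ L/2<\xi_1<(n+\tfrac12)L\},\\
\Theta^*&=\{\xi:|\xi|<L^2,\ \xi_1<-L/2\text{ or }\xi_1>(n+\tfrac12)L\}.
\end{align*}
Each of these sets lives either in the time domain or in the frequency domain. The \emph{mass} of a function $F$ on such a set is the $L^2$ norm on it of $F$, respectively of $\widehat F$.

\begin{lemma}\label{lemmaComb}
As $L\to\infty$, the following hold uniformly for $w,F$ in the unit ball of any finite-dimensional space.
\begin{enumerate}[(i)]
\item $\chi w-\cA w=v-\chi_{\Theta^*}(D)v+o(1)$, where $v=(2\delta)^{-1}\chi_\Theta w$ satisfies $\norm v\leq\delta^{-1/2}\norm w+o(1)$.
\item The mass of $F+\cB F$ on $\Theta$ is at most $12n\delta^{3/2}\norm{\chi F}+o(1)$.
\item $\cA w$ and $\cB F$ vanish outside $\Omega$, tend weakly to zero, and have mass $o(1)$ outside $\Omega^*$. The mass of $F$ on $\Omega^*\cup\Theta^*$ is $o(1)$.
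\item $\la\cB F,\cA w\ra=\la\chi F,w\ra+o(1)$ and $\norm{\cB F}\leq\frac65n^{-1/2}\norm{\chi F}+o(1)$. Moreover,
\[
\tfrac56\sqrt n\,\norm{\chi w}-o(1)\leq\norm{\cA w}\leq\sqrt n\,\norm{\chi w}+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The spectrum of $e^{2\pi ik\theta}\chi w$ concentrates around $kL\be$. Terms with different $k$ are therefore asymptotically orthogonal. This gives (iii) and (iv).

The bound on $\norm v$ follows from \eqref{Fejer}. The same formula shows that
\[
\lim_{L\to\infty}\Big\|v-\sum_{|k|\leq K}b_ke^{2\pi ik\theta}\chi w\Big\|^2=\norm{\chi w}^2\sum_{|k|>K}b_k^2,
\]
which is small for large $K$. In the finite sum, $I-\chi_{\Theta^*}(D)$ asymptotically keeps the terms with $0\leq k\leq n$ and removes the others. The terms that are kept add up to $\chi w-\cA w$. This proves (i).

On $\Theta$ we have $F+\cB F=p(\theta)F$, where $p(t)=\frac1n\sum_{k=1}^n(1-e^{2\pi ikt}/b_k)$. For $|t|<\delta$,
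\[
|p(t)|\leq2\pi n\delta+\max_{1\leq k\leq n}(b_k^{-1}-1)\leq2\pi n\delta+\tfrac15(2\pi n\delta)^2\leq8n\delta .
\]
Since $\norm{\chi_\Theta F}\to\sqrt{2\delta}\,\norm{\chi F}$ by \eqref{Fejer}, item (ii) follows.
\end{proof}

Conjugating with the Fourier transform gives a \emph{frequency version} of the lemma. There $\Omega$ and $\Theta$ live in the frequency domain, $\chi=\chi_\Omega(D)$, and $e^{2\pi ik\theta}$ acts as a Fourier multiplier. The sets $\Omega^*$ and $\Theta^*$ are reflected through the origin and live in the time domain.

\subsection{Blocks}
The next result is the core of the proof. Any finite-dimensional subspace, whatever its dimension, can be singled out by a family of atoms with fixed Riesz bounds.

\begin{proposition}\label{propBlock}
For $0<\varepsilon<1$ there is a constant $C(\varepsilon)$, depending only on $\varepsilon$, with the following property. For every finite-dimensional $X'\subset L^2(\rd)$ and $\eta>0$, there is a finite-dimensional $X''=X''(X',\eta)\supseteq X'$, equal to $\{0\}$ if $X'=\{0\}$, for which the statement below holds.

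If $X\supseteq X''$ is finite-dimensional and $Y$ is a subspace of $X\ominus X''$, then there is a finite family of atoms with Riesz bounds $C(\varepsilon)^{-1},C(\varepsilon)$, whose span $G$ satisfies
\begin{align}
\dist(\psi,G)&\leq\varepsilon\norm\psi, &&\psi\in Y,\label{block1}\\
\norm{P_Gf}&\leq\varepsilon\norm f, &&f\in X\ominus Y,\label{block2}\\
\norm{P_Gf}&\leq\eta\norm f, &&f\in X'.\label{block3}
\end{align}
\end{proposition}

\begin{proof}
If $Y=\{0\}$, the empty family will do, so we assume $Y\neq\{0\}$. The construction depends on an integer $n$ and on $0<\delta\leq1/(2\pi n)$. Both will be fixed at the end in terms of $\varepsilon$ alone. We write $C_0$ for absolute constants.

Throughout, $f\in X$ and $\psi\in Y$ have norm at most one. The symbol $o(1)$ stands for a number or a vector that can be made as small as we wish, uniformly in $f$ and $\psi$, by making the choices below in the order in which they are described. In later steps an error is multiplied at most by a constant depending on $n$ and $\delta$. In particular, the accuracy needed in the choice of $X''$ does not depend on $X$ or $Y$.

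{\bf Step 1. The choice of $X''$.} Choose $R\geq0$ such that
\[
N(f)=\norm{f}_{L^2(|x|>R)}+\norm{\widehat f}_{L^2(|\xi|>R)}
\]
is $o(1)$ on the unit ball of $X'$. Let $B_R$ be the ball of radius $R$ about the origin. The operator $\chi_{B_R}(x)\chi_{B_R}(D)$ is compact. We may thus choose $X''\supseteq X'$ so that its restriction to $(X'')^\perp$ has norm $o(1)$. If $X'=\{0\}$, take $R=0$ and $X''=\{0\}$.

Now let $X$ and $Y$ be given. For large $R'$ put
\[
\Omega_1=\{\xi:R<|\xi|<R'\},\qquad \Omega_0=\{x:R<|x|<R'\}.
\]
Then $(I-\chi_{\Omega_1}(D))\psi=\chi_{B_R}(D)\psi+o(1)$, and this function has mass $o(1)$ outside $\Omega_0$.

{\bf Step 2. Eleven combs.} For $j=1,\ldots,11$ we apply Lemma \ref{lemmaComb}, using the frequency version when $j$ is odd. All objects of the $j$-th application carry the index $j$. We use the same $\delta$ each time, and
\begin{gather*}
n_1=n_2=n,\qquad n_j=1\ \ (j\geq3),\qquad \varphi_1=\varphi_2=0,\\
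\Omega_2=\Omega_0\cup\Omega_1^*,\qquad \Omega_j=\Omega_{j-1}^*\ \ (j\geq3).
\end{gather*}
The phases $\varphi_3,\ldots,\varphi_{11}$ are specified in Step 3. Starting from $W_0\psi=\psi$ and $S_0f=f$, define
\[
W_j=(I-\chi_j+\cA_j)W_{j-1},\qquad S_j=(I+\cB_j)S_{j-1},\qquad F_j=\cB_jS_{j-1}f .
\]
The number $L_j$ is chosen after $\Omega_j$ and $\varphi_j$. We take it so large that the errors in Lemma \ref{lemmaComb} are $o(1)$ on $W_{j-1}Y+S_{j-1}X$. We also require that the ball of radius $L_j/2$ contain $\Omega_j$ and all sets introduced before it.

By Step 1 and Lemma \ref{lemmaComb} (iii), the function $W_{j-1}\psi$ has mass $o(1)$ outside $\Omega_j$ for $j\geq2$. Hence
\begin{equation}\label{Wj}
W_j\psi=\cA_jW_{j-1}\psi+o(1),\qquad \chi_jW_{j-1}\psi=W_{j-1}\psi+o(1),\qquad j\geq2 .
\end{equation}
Items (iii) and (iv) of the lemma give, for every $j$,
\begin{gather}
\tfrac56\norm{W_{j-1}\psi}-o(1)\leq\norm{W_j\psi}\leq\sqrt{n_j}\,\norm{W_{j-1}\psi}+o(1),\label{Wbounds}\\
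\la S_jf,W_j\psi\ra=\la S_{j-1}f,W_{j-1}\psi\ra+o(1).\label{duality}
\end{gather}
In particular, $\norm{W_j\psi}\leq n+o(1)$.

{\bf Step 3. The phases and the family $\Gamma$.} By \eqref{Wbounds}, $W_2$ is injective on $Y$. Take $\dim Y$ translates $\gamma_\nu$ of a single window, so far apart that they have Riesz bounds $1/2,2$. Let $U$ be a unitary operator mapping $W_2Y$ onto their span. By Proposition \ref{propNine}, there are $u_1,\ldots,u_9$ such that
\[
u_9(D)u_8(x)\cdots u_1(D)W_2\psi=UW_2\psi+o(1).
\]
For $j\geq3$ we have $\cA_j=-b_1\pi(p_j)e^{2\pi i\varphi_j}\chi_j$. Here $p_j=(0,L_j\be)$ for even $j$ and $p_j=(-L_j\be,0)$ for odd $j$, and $e^{2\pi i\varphi_j}$ is a Fourier multiplier when $j$ is odd.

Conjugation by a time-frequency shift translates the symbol of a multiplier. We can therefore take for $\varphi_j$ the translate of the phase of $u_{j-2}$ for which
\[
e^{2\pi i\varphi_j}\Pi_{j-1}=\Pi_{j-1}u_{j-2},\qquad\text{where }\Pi_2=I\text{ and }\Pi_j=\pi(p_j)\Pi_{j-1}.
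\]
This choice depends only on the earlier steps. From \eqref{Wj} we obtain
\[
W_{11}\psi=W\psi+o(1),\qquad W=(-b_1)^9\,\Pi_{11}UW_2 .
\]
Let $\Gamma=(\Pi_{11}\gamma_\nu)$. It is a family of atoms with Riesz bounds $1/2,2$. The operator $W$ maps $Y$ onto $\spn\Gamma$, and $\norm{W\psi}\geq\norm\psi/10$ by \eqref{Wbounds}.

Write $S=S_{11}$. By \eqref{duality}, $\la Sf,W\psi\ra=\la f,\psi\ra+o(1)$. Therefore
\begin{equation}\label{orthGamma}
P_{\spn\Gamma}\,Sf=o(1)\qquad\text{if }f\in X\ominus Y .
\end{equation}

{\bf Step 4. The two sets.} Among the sets $\Theta_j$ and $\Theta_j^*$, let $\Theta$ be the union of those in the time domain, and $\Theta'$ the union of those in the frequency domain. Since $W_{j-1}-W_j=(\chi_j-\cA_j)W_{j-1}$, summing Lemma \ref{lemmaComb} (i) over $j$ gives
\begin{equation}\label{capture}
\psi=W\psi+v+v'+o(1),\qquad \norm v+\norm{v'}\leq C_0n\delta^{-1/2}+o(1).
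\end{equation}
Here $v$ and $v'$ depend linearly on $\psi$, and they satisfy $\chi_\Theta(x)v=v$ and $\chi_{\Theta'}(D)v'=v'$.

Next we estimate $Sf=f+F_1+\cdots+F_{11}$. We have $\norm{\chi_1f}\leq N(f)$. Since $\Omega_2\subset\{|x|>R\}$, we also have $\norm{\chi_2S_1f}\leq N(f)+\norm{F_1}$. For $j\geq3$, Lemma \ref{lemmaComb} (iii) shows that $S_{j-2}f$ has mass $o(1)$ on $\Omega_j$, and so $\norm{\chi_jS_{j-1}f}\leq\norm{F_{j-1}}+o(1)$. Item (iv) of the lemma now yields
\begin{equation}\label{extension}
\norm{\chi_jS_{j-1}f}\leq C_0N(f)+o(1),\qquad \norm{Sf-f}\leq C_0n^{-1/2}N(f)+o(1).
\end{equation}

Fix $j$. By items (ii) and (iii) of the lemma, $S_jf$ has mass at most $C_0n\delta^{3/2}N(f)+o(1)$ on $\Theta_j$, and mass $o(1)$ on $\Theta_j^*$. We claim that each later term $F_i$, $i>j$, has mass $o(1)$ on both sets.

Up to $o(1)$, the function $F_i$ is carried by $\Omega_i$ in one domain and by $\Omega_i^*$ in the other. The set $\Omega_i^*$ avoids all earlier sets, by the choice of $L_i$. For $i\geq3$, the set $\Omega_i=\Omega_{i-1}^*$ avoids $\Theta_{i-1}^*$ by definition, and it avoids the sets of index $j<i-1$ by the choice of $L_{i-1}$. The remaining set $\Theta_{i-1}$ lives in the other domain. Finally, $\Omega_2$ avoids $\Theta_1^*$ because $L_1/2\geq R'$. The claim follows, and we conclude that
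\begin{equation}\label{avoid}
\norm{\chi_\Theta(x)Sf}+\norm{\chi_{\Theta'}(D)Sf}\leq C_0n\delta^{3/2}N(f)+o(1).
\end{equation}

{\bf Step 5. Conclusion.} Let $\beta=\delta^{-4/7}$, so that $\beta\geq2$ and
\[
\delta^{-1/2}\beta^{-1}=\delta^{3/2}\beta^{5/2}=\delta^{1/14}.
\]
Apply Proposition \ref{propTwoSets} to $\Gamma$, $\Theta$ and $\Theta'$, with a negligible error parameter. Take for $Z$ a finite-dimensional space that contains $SX$, $\Gamma$ and all the vectors $v,v'$ in \eqref{capture}. Let $G$ be the resulting span. Since $W\psi\in G$, \eqref{capture} gives
\[
\dist(\psi,G)\leq C_0n\delta^{1/14}+o(1).
\]
For $f\in X\ominus Y$, let $F=(I-P_{\spn\Gamma})Sf$. By \eqref{orthGamma}, \eqref{extension} and \eqref{avoid},
\[
\norm{P_Gf}\leq\norm{f-F}+\norm{P_GF}\leq C_0\big(n^{-1/2}+n\delta^{1/14}\big)N(f)+o(1).
\]
Fix $n$, and then $\delta$, so that $C_0(n^{-1/2}+n\delta^{1/14})\leq\varepsilon/4$. Since $N(f)\leq2$, we obtain \eqref{block1} and \eqref{block2}. Since $X'\subseteq X\ominus Y$ and $N(f)=o(1)$ on the unit ball of $X'$, we also obtain \eqref{block3}. The Riesz bounds are those of Proposition \ref{propTwoSets}, with $C(\varepsilon)=2\beta^{27}$.
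\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\varepsilon=1/20$ and $\eta_j=2^{-j}/20$, and let $(e_j)$ be an orthonormal basis of $L^2(\rd)$. We construct increasing finite-dimensional spaces $X_j$, starting from
\[
X_{-2}=X_{-1}=X_0=Y_1=\{0\}.
\]
At stage $j\geq1$ we are given $X_{j-1}\supseteq X_{j-2}\supseteq X''(X_{j-3},\eta_j)$ and a subspace $Y_j\subseteq X_{j-1}\ominus X_{j-2}$. Apply Proposition \ref{propBlock} with $X'=X_{j-3}$, $X=X_{j-1}$, $Y=Y_j$ and $\eta=\eta_j$. It provides a finite family of atoms with span $G_j$. Put
\begin{align*}
N_j&=(I-P_{X_{j-1}})(G_j\cap Y_j^\perp),\\
X_j&=X_{j-1}+G_j+\bC e_j+X''(X_{j-1},\eta_{j+2}),\\
Y_{j+1}&=X_j\ominus(X_{j-1}\oplus N_j).
\end{align*}
This completes the stage. Let $H_j=Y_j\oplus N_j$. Then $X_j=H_1\oplus\cdots\oplus H_j\oplus Y_{j+1}$, and hence $L^2(\rd)$ is the orthogonal sum of the $H_j$.

We now compare $G_j$ with $H_j$. There is an orthogonal decomposition
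\[
G_j=P_{G_j}Y_j\oplus(G_j\cap Y_j^\perp).
\]
By \eqref{block1}, $\norm{P_{G_j}\psi-\psi}\leq\varepsilon\norm\psi$ for $\psi\in Y_j$. By \eqref{block2}, $\norm{P_{X_{j-1}}w}\leq\varepsilon\norm w$ for $w\in G_j\cap Y_j^\perp$. So the two summands have the dimensions of $Y_j$ and $N_j$, and
\[
\dim G_j=\dim H_j,\qquad \norm{w-P_{H_j}w}\leq2\varepsilon\norm w\quad(w\in G_j).
\]
Consequently, $Q(w_j)=\sum_jP_{H_j}w_j$ is an isomorphism of the Hilbert direct sum $\bigoplus_jG_j$ onto $L^2(\rd)$. It satisfies $0.99\norm w\leq\norm{Qw}\leq\norm w$.

The error $w_j-P_{H_j}w_j$ lies in $X_j$. Its component in $X_{j-3}$ equals $P_{X_{j-3}}w_j$, which has norm at most $\eta_j\norm{w_j}$ by \eqref{block3}. The remaining component lies in $X_j\ominus X_{j-3}$. These spaces are mutually orthogonal when $j$ runs through a residue class modulo $3$. Therefore
\[
\Big\|\sum_j(w_j-P_{H_j}w_j)\Big\|\leq\Big(2\sqrt3\,\varepsilon+\Big(\sum_j\eta_j^2\Big)^{1/2}\Big)\norm w\leq\tfrac14\norm w .
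\]
It follows that $(w_j)\mapsto\sum_jw_j$ is also an isomorphism of $\bigoplus_jG_j$ onto $L^2(\rd)$, with
\[
\tfrac12\sum_j\norm{w_j}^2\leq\Big\|\sum_jw_j\Big\|^2\leq2\sum_j\norm{w_j}^2 .
\]
The union of the families that span the $G_j$ is thus a Riesz basis, with $C=2C(1/20)$. Removing the unimodular factors from the atoms concludes the proof. \qed

\section{Applications to time-frequency analysis}\label{secTF}

\subsection{Metaplectic orbits}
\begin{proof}[Proof of Theorem \ref{thmOrbits}]
(i) The norm of $\frT_Eg$ outside the ball $\{|x|\leq\rho\}$ is at most the norm of $g$ outside $\{|x|\leq\rho/\norm{E^{-1}}\}$. So the family resolves time. The Fourier transform of $\frT_Eg$ is $\frT_{E^{-\top}}\widehat g$, so it resolves frequency as well.

(ii) The stable and unstable subspaces of a hyperbolic symplectic matrix are transversal Lagrangian subspaces. A symplectic change of variables maps them onto $\rd\times\{0\}$ and $\{0\}\times\rd$. Hence $\widehat U=c\,\widehat V\frT_E\widehat V^{-1}$, where $|c|=1$, $\widehat V\in\Mp(d,\bR)$, and all eigenvalues of $E$ have modulus greater than one. Apply (i) to the window $\widehat V^{-1}g$ and to $\mathcal E=\{E^k:k\in\bZ\}$. Then apply $\widehat V$ to the resulting basis and use \eqref{intertwining}.

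(iii) The squared norm of $e^{-\pi t|x|^2}g$ outside $\{|x|\leq\rho\}$ is at most $e^{-2\pi t\rho^2}$. Its total squared norm is at least $e^{-\pi t\rho^2/2}\int_{|x|<\rho/2}|g|^2$, and this integral is positive. So the ratio tends to zero as $t\to\infty$, and the family resolves time. The same argument applies to $\widehat g$.
\end{proof}

\subsection{Sampling of Wigner distributions}
Among the covariant metaplectic Wigner distributions studied in \cite{GRT} are the $\tau$-Wigner distributions
\[
W_\tau(f,g)(x,\xi)=\int_{\rd}f(x+\tau y)\overline{g(x-(1-\tau)y)}e^{-2\pi iy\cdot\xi}dy,\qquad0<\tau<1 .
\]

\begin{corollary}
For every nonzero $g\in L^2(\rd)$ there are $\tau_j\in(0,1)$ and $z_j\in\rdd$ such that
\[
f\longmapsto\big((\tau_j(1-\tau_j))^{d/2}\,W_{\tau_j}(f,g)(z_j)\big)_{j\geq1}
\]
is an isomorphism of $L^2(\rd)$ onto $\ell^2$. For $g\in\cS(\rd)$, the $\tau_j$ cannot be confined to a compact subset of $(0,1)$.
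\end{corollary}

\begin{proof}
With $\lambda=(1-\tau)/\tau$, a change of variables gives
\[
(\tau(1-\tau))^{d/2}\,W_\tau(f,g)(x,\xi)=e^{2\pi ix\cdot\xi/\tau}\Big\la f,\pi\Big(\frac{x}{1-\tau},\frac\xi\tau\Big)\frT_{-\lambda I}g\Big\ra .
\]
The first assertion now follows from Theorem \ref{thmOrbits} (i), and the second from Theorem \ref{thmGM}.
\end{proof}

\subsection{A lower bound for the constant}
By a Gaussian we mean a nonzero multiple of $\pi(z)\widehat Ue^{-\pi|\cdot|^2}$, with $\widehat U\in\Mp(d,\bR)$. Gaussians have positive Wigner distributions. This prevents a basis of Gaussians from being nearly orthonormal.

\begin{proposition}\label{propGauss}
If a Riesz basis $(g_j)$ of $L^2(\rd)$ with bounds $A,B$ consists of Gaussians, then $B\geq\frac54A$.
\end{proposition}

\begin{proof}
Let $h_k$ be the Hermite functions on $\bR$, and let $\phi_k=h_k\otimes h_0\otimes\cdots\otimes h_0$. After applying a time-frequency shift and a metaplectic operator, we may assume $g_1=c\phi_0$, where $|c|^2\geq A$. Consider
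\[
K=\sum_{k\geq0}(-\tfrac12)^k\la\cdot,\phi_k\ra\phi_k .
\]
By Mehler's formula \cite{Folland}, the Weyl symbol of $K$ is
\[
4e^{-6\pi(x_1^2+\xi_1^2)}\prod_{l=2}^d2e^{-2\pi(x_l^2+\xi_l^2)}>0 .
\]
Hence $\la Kg_j,g_j\ra\geq0$ for every $j$, and $\la Kg_1,g_1\ra\geq A$. Therefore
\[
A\leq\sum_j\la Kg_j,g_j\ra=\sum_k(-\tfrac12)^k\sum_j|\la\phi_k,g_j\ra|^2\leq\tfrac43B-\tfrac23A,
\]
which is the assertion.
\end{proof}

\section{Applications to evolution equations with quadratic Hamiltonians}\label{secEvo}

\begin{proof}[Proof of Theorem \ref{thmEvo}]
The solution of \eqref{Schr} is $u(t)=\widehat U_tu_0$, where $(\widehat U_t)$ is a one-parameter subgroup of $\Mp(d,\bR)$ with projections $U_t=e^{tJ\cQ}$. By \eqref{intertwining},
\[
V_g(u(t))(z)=c\,\la u_0,\pi(U_{-t}z)\widehat U_{-t}g\ra,\qquad |c|=1 .
\]
So \eqref{sampling} is an isomorphism exactly when the functions $\pi(U_{-t_j}z_j)\widehat U_{-t_j}g$ form a Riesz basis.

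In case (i), the matrix $U_1$ is hyperbolic, and Theorem \ref{thmOrbits} (ii) applies. In case (ii), the set $\{\widehat U_t\}$ is relatively compact in $\Mp(d,\bR)$, and this group acts continuously on $\cS(\rd)$. Hence $\{\widehat U_tg\}$ is bounded in $\cS(\rd)$, and Theorem \ref{thmGM} excludes a Riesz basis.
\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{main} is sufficient but not necessary, as the single window $\chi_{[0,1]^d}$ shows. Our proof uses resolution in both domains. It does not decide whether a family of Schwartz windows of a fixed shape that resolves only one domain can generate a Riesz basis. For the same reason, Theorem \ref{thmEvo} leaves open the unbounded flows that are not hyperbolic. The free Schr\"odinger equation is the first example.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFK} G. Ascensi, H. G. Feichtinger, and N. Kaiblinger. Dilation of the Weyl symbol and Balian--Low theorem. \emph{Trans. Amer. Math. Soc.}, 366:3865--3880, 2014.

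\bibitem{Bourgain} J. Bourgain. A remark on the uncertainty principle for Hilbertian basis. \emph{J. Funct. Anal.}, 79:136--143, 1988.

\bibitem{Bownik} M. Bownik. Selector form of Weaver's conjecture and frame sparsification. arXiv:2405.18235.

\bibitem{BL} M. Bownik and I. Londner. On syndetic Riesz sequences. \emph{Israel J. Math.}, 233:113--131, 2019.

\bibitem{BvV} M. Bownik and J. T. van Velthoven. Riesz sequences near the critical density. arXiv:2609.21589.

\bibitem{CM} C. Cabrelli and U. Molter. Density of the set of generators of wavelet systems. \emph{Constr. Approx.}, 26:65--81, 2007.

\bibitem{CF} A. C\'ordoba and C. Fefferman. Wave packets and Fourier integral operators. \emph{Comm. Partial Differential Equations}, 3:979--1005, 1978.

\bibitem{CKS} W. Czaja, G. Kutyniok, and D. Speegle. The geometry of sets of parameters of wave packet frames. \emph{Appl. Comput. Harmon. Anal.}, 20:108--125, 2006.

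\bibitem{EvV} U. Enstad and J. T. van Velthoven. A Balian--Low theorem for nilpotent Lie groups. arXiv:2610.03200.

\bibitem{Folland} G. B. Folland. \emph{Harmonic Analysis in Phase Space}. Princeton University Press, 1989.

\bibitem{FLT} D. Freeman, L. Liehr, and M. A. Taylor. Structured coordinate systems in $L^p(\bR)$. arXiv:2610.18709.

\bibitem{FS} D. Freeman and D. Speegle. The discretization problem for continuous frames. \emph{Adv. Math.}, 345:784--813, 2019.

\bibitem{Gabor} D. Gabor. Theory of communication. \emph{J. IEE}, 93:429--457, 1946.

\bibitem{GRT} G. Giacchi, L. Rodino, and D. Tramontana. The metaplectic semigroup and its applications to time-frequency analysis and evolution operators. arXiv:2601.22252.

\bibitem{GM} K. Gr\"ochenig and E. Malinnikova. Phase space localization of Riesz bases for $L^2(\rd)$. \emph{Rev. Mat. Iberoam.}, 29:115--134, 2013.

\bibitem{GOR} K. Gr\"ochenig, J. Ortega-Cerd\`a, and J. L. Romero. Deformation of Gabor systems. \emph{Adv. Math.}, 277:388--425, 2015.

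\bibitem{Hormander} L. H\"ormander. Symplectic classification of quadratic forms, and general Mehler formulas. \emph{Math. Z.}, 219:413--449, 1995.

\bibitem{Howe} R. Howe. The oscillator semigroup. In \emph{The Mathematical Heritage of Hermann Weyl}, Proc. Sympos. Pure Math. 48, pages 61--132. Amer. Math. Soc., 1988.

\bibitem{KNO} G. Kozma, S. Nitzan, and A. Olevskii. A set with no Riesz basis of exponentials. \emph{Rev. Mat. Iberoam.}, 39:2007--2016, 2023.

\bibitem{MSS} A. W. Marcus, D. A. Spielman, and N. Srivastava. Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann. of Math.}, 182:327--350, 2015.

\bibitem{NSY} B. Nehoran, J. Slote, and H. Yuen. All unitaries have constant depth quantum circuits. arXiv:2609.40351.

\bibitem{OC} J. Ortega-Cerd\`a. There are no Riesz bases of exponentials in balls and triangles. arXiv:2609.18426.

\bibitem{Seip} K. Seip. Density theorems for sampling and interpolation in the Bargmann--Fock space I. \emph{J. Reine Angew. Math.}, 429:91--106, 1992.

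\bibitem{Villani} C. Villani. \emph{Topics in Optimal Transportation}. Amer. Math. Soc., 2003.

\end{thebibliography}

\end{document}
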